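# Rigorous Results for Nonequilibrium Wetting Transitions in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wetting transition of a single-step interface driven against a hard wall is analyzed for both signs of the Kardar-Parisi-Zhang (KPZ) nonlinearity $\lambda$. The interface width is proved to diverge with exponent $\gamma=1/2$, without logarithmic corrections. The exponent of the zero-level occupation is shown to obey $0<x_0\le 1/2$ for $\lambda>0$ and $1<x_0\le 2$ for $\lambda<0$. The two signs therefore give different transitions, and both differ from equilibrium wetting, where $\gamma=1/3$ and $x_0=1$.

---

A substrate exposed to a bulk phase may be coated by a film of a second phase, whose thickness diverges as coexistence is approached. In thermal equilibrium this phenomenon, complete wetting, is well understood in terms of an interface fluctuating above a wall (for a review, see Ref. [1]). In two dimensions the Gibbs weight of the interface reduces the problem to a transfer matrix.

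Much less is known when the film grows without detailed balance, since the steady state is then not given explicitly. Hinrichsen, Livi, Mukamel, and Politi [2] introduced a lattice model for this situation. They solved it at the one desorption rate for which detailed balance holds, finding $\gamma=1/3$ for the width and $x_0=1$ for the zero-level occupation. At other positive rates their simulations gave $\gamma\approx0.4$. They attributed this to a slow crossover to the KPZ equation [3] with a wall potential $V$,

$$\partial_t h=v_0+\sigma\nabla^2h-V'(h)+\lambda(\nabla h)^2+\zeta , \tag{1}$$

for which scaling arguments predict $\gamma=1/2$ [2,4,5]. Simulations and nonrigorous arguments also indicate that $x_0$ lies above or below one according to the sign of $\lambda$ [4,5,6]. The standard lattice realization of Eq. (1) is now the single-step model with a moving wall [7]. Accurate simulations of it [8] disfavor a conjectured rational exponent for $\lambda<0$ [9]. To our knowledge, none of these nonequilibrium predictions has been proved.

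In this Letter we treat the two nonequilibrium cases simulated in Ref. [8]. We prove that $\gamma=1/2$ in both, and we confine $x_0$ to two disjoint intervals, neither of which contains the equilibrium value. The proofs express the steady state through directed paths and use known results only for the interface without a wall.

***A. Definition of the model:*** The interface consists of integer heights $H_i$, $i\in\mathbb Z$, with $|H_i-H_{i+1}|=1$. Initially $H_i=i \bmod 2$. A wall starts at level zero and moves by one unit at the times $\tau,2\tau,\dots$. There are two cases.

- Adsorption (model A): each local minimum is raised by two units at rate one. The wall moves upward, and any site it would overtake is raised by two units.
- Desorption (model D): each local maximum is lowered by two units at rate one, unless this would bring it below the wall. The wall moves downward.

A free interface of slope $s$ has velocity $\pm(1-s^2)/2$, so that $\lambda<0$ in A and $\lambda>0$ in D. The distance from the transition is

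$$\epsilon=2-\tau\quad\text{(A)},\qquad \epsilon=\tau-2\quad\text{(D)}.$$

As in Ref. [8], the height $h_i$ above the wall is recorded just after (A) or just before (D) a move of the wall. We average over the two sublattices and denote by $\bar h$, $w^2$, and $\rho_0$ the long-time limits of its mean, its variance, and the probability that it vanishes. Below, $c$ and $C$ are positive constants which may change from line to line.

**Theorem.** *In both models the height has a limiting distribution if and only if $\epsilon>0$. For $\epsilon<0$ the interface leaves the wall with velocity $v=|\epsilon|/2\tau$. There is a $\delta>0$ such that for all small $\epsilon>0$*

$$c\,\epsilon^{-1/2}\le \bar h,\;w\le C\epsilon^{-1/2}\qquad\text{(A and D)}, \tag{2}$$

$$c\,\epsilon^{1/2}\le\rho_0\le C\epsilon^{\delta}\qquad\text{(D)}, \tag{3}$$

$$c\,\epsilon^{2}\le\rho_0\le C\epsilon^{1+\delta}\qquad\text{(A)}. \tag{4}$$

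With $v\sim|\epsilon|^y$ and $w\sim\epsilon^{-\gamma}$ this gives $y=1$ and $\gamma=1/2$. Our bounds on the exponent in $\rho_0\sim\epsilon^{x_0}$ are shorthand for Eqs. (3) and (4), which do not assume a pure power law.

***B. Exact path representation:*** Let $t(i,n)$ be the time at which site $i$ flips from $n-1$ to $n+1$ (A), or from $2-n$ to $-n$ (D), with $t(i,0)=0$. Each flip, once allowed, has an independent exponential waiting time $\omega(i,n)$ of mean one. Thus

$$t(i,n)=\min\{n\tau,\ \omega+\max t(i\pm1,n-1)\}\quad\text{(A)},$$

$$t(i,n)=\omega+\max\{n\tau,\ t(i\pm1,n-1)\}\quad\text{(D)}.$$

Write $[s]_+=\max(s,0)$, and put $u=n\tau-t$ in A and $u=[t-(n+1)\tau]_+$ in D. Then $u(i,0)=0$ and

$$\begin{aligned}u(i,n)&=[\min u(i\pm1,n-1)+\tau-\omega]_+&&\text{(A)},\\ u(i,n)&=[\max u(i\pm1,n-1)+\omega-\tau]_+&&\text{(D)}.\end{aligned} \tag{5}$$

Recursions of this type were simulated in Ref. [5].

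Suppose the wall has made $m$ moves, and let $j\ge0$ have the parity appropriate to site $i$. In A, $h_i\ge j+1$ is equivalent to $u(i,m+j)\ge j\tau$. In D, $h_i\ge j+2$ is equivalent to $u(i,m-j)>j\tau$. In the steady state, $h$ and $u$ can therefore be coupled so that $|h-u/\tau|\le2$. Setting $\rho=P(u=0)$, we also have

$$2\rho_0=\rho\quad\text{(D)},\qquad \rho\le2\rho_0=P(u<\tau)\le e^{2\tau}\rho\quad\text{(A)}. \tag{6}$$

The last inequality holds because $u$ vanishes whenever $\omega\ge2\tau$ and a given predecessor has $u<\tau$. It suffices to study $u$ and $\rho$.

From now on we number the rows $n$ backward in time. A path is a sequence of points $z_0,z_1,\dots$ with steps $(i,n)\to(i\pm1,n+1)$. Its weight after $m$ steps is $S_m=\sum_{l<m}[\omega(z_l)-2]$. Iterating Eq. (5) gives

$$\begin{aligned}u(z)&=\min_{\text{paths from }z}\ \sup_{m\ge0}\,(-S_m-\epsilon m)&&\text{(A)},\\ u(z)&=\sup_{\text{paths from }z}\ \sup_{m\ge0}\,(S_m-\epsilon m)&&\text{(D)}.\end{aligned} \tag{7}$$

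After $n$ iterations the suprema are restricted to $m\le n$. As $n\to\infty$ the restricted expressions increase to Eq. (7), in A by compactness of the set of paths. Equation (7) thus describes the steady state.

Let $W_n(i)$ be the largest weight of a path from the origin to $(i,n)$, and let $M_n=\max_iW_n(i)$. We say that a sequence $X_n$ *has KPZ tails* if

$$P(|X_n|\ge sn^{1/3})\le Ce^{-cs}\qquad\text{for all }n\ge1,\ s>0 .$$

We use two known facts about last-passage percolation.

- **(F1)** $M_n$ has KPZ tails. So does $W_n(i)+g$, uniformly for $|i|\le n/2$. Here $g=n-\sqrt{n^2-i^2}$, which lies between $i^2/2n$ and $i^2/n$.
- **(F2)** $n^{-1/3}W_n(0)$ and $n^{-1/3}M_n$ converge in law to multiples of the GUE and GOE Tracy-Widom variables, respectively. Both limits are continuous and supported on the whole real line.

These follow from the identification of the passage times with largest eigenvalues of complex [10] and real [11] Wishart matrices, and from the tail bounds of Ref. [12]. We need three consequences.

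(a) *The running maximum $M_n^*=\max_{m\le n}M_m$ has KPZ tails.* Stop at the first $m$ with $M_m\ge sn^{1/3}$ and continue optimally from the best endpoint. The continuation uses new, independent weights. By (F1) it loses at most $Cn^{1/3}$ with probability at least $1/2$. Hence $P(M_n^*\ge sn^{1/3})\le2P(M_n\ge(s-C)n^{1/3})$.

(b) *For even $n$, the depth $\Delta_n=-\min_{m\le n}S_m$ of the optimal path to $(0,n)$ has KPZ tails.* The part of this path beyond row $m$, read backward, starts at one of the two points $(\pm1,n-1)$. So $\Delta_n+W_n(0)$ is at most the larger of two copies of $M^*_n$.

(c) *Fix $K$. The probability that some path from the origin reaches $|i|=\lceil Bn^{2/3}\rceil$ at a step $m\le n$ with $S_m\ge-Kn^{1/3}$ can be made arbitrarily small, for all large $n$, by taking $B$ large.* Stop at the first such step. Continue optimally to the point with the same $i$ in row $n'=2n$ or $2n+1$, according to parity. As in (a), the probability is at most $4P(W_{n'}(i)\ge-(K+C)n^{1/3})$. This is small by (F1), since $g\ge B^2n^{1/3}/5$.

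***C. Interface width and velocity:*** We first show that $\langle u^2\rangle\le C/\epsilon$.

In model D, take $T=\lceil\epsilon^{-3/2}\rceil$ and split the values of $m$ in Eq. (7) dyadically:

$$u^2\le (M_T^*)^2+\sum_{j\ge1}\big[M^*_{2^jT}-2^{j-1}\epsilon T\big]_+^2 .$$

Since $\epsilon T\ge T^{1/3}$, (a) bounds the mean of the $j$th term by $C(2^jT)^{2/3}\exp(-c\,2^{2j/3})$. The total is at most $CT^{2/3}$.

In model A, let $T$ be the smallest even integer with $\epsilon T\ge KT^{1/3}$, where $K$ is a large constant. Insert into Eq. (7) the path formed by the optimal paths between the points $(0,jT)$, $j=0,1,\dots$. Its pieces have independent depths $\Delta^{(j)}$, each distributed as $\Delta_T$, and

$$u\le\sup_{j\ge0}\big(\Delta^{(0)}+\dots+\Delta^{(j)}-j\epsilon T\big).$$

By (b) there are constants $s>0$ and $C_1$ with $\langle\exp(s\Delta_T/T^{1/3})\rangle\le C_1$. Therefore

$$\big\langle\exp(su/T^{1/3})\big\rangle\le\sum_{j\ge0}C_1^{\,j+1}e^{-sKj},$$

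which is finite for large $K$. Again $\langle u^2\rangle\le CT^{2/3}$. In both models $u$ is thus finite for every $\epsilon>0$, and $\langle u^2\rangle\le C/\epsilon$ for small $\epsilon$.

For the lower bounds, Eq. (7) gives

$$u\ge\pm M_n-\epsilon n , \tag{8}$$

with the upper sign in D and the lower sign in A. Take $n=\lceil\epsilon^{-3/2}\rceil$. By (F2), for each fixed $K$ the probability that $u\ge K\epsilon^{-1/2}$ stays bounded away from zero as $\epsilon\to0$. Choose $K$ so large that $\langle u\rangle\le K\epsilon^{-1/2}/2$. Then both the mean and the standard deviation of $u$ exceed $c\,\epsilon^{-1/2}$. This proves Eq. (2).

For $\epsilon\le0$, Eq. (8) and (F2) give $P(u=\infty)>0$. This event is unaffected by changing finitely many weights, so it has probability one. For $\epsilon<0$, the value of $u-|\epsilon|n$ after $n$ iterations lies between $M_n$ and $M_n^*$ in D. In A it lies between $-M_n$ and $\Delta_n$ for even $n$, and odd $n$ follow by monotonicity. Hence $t(i,n)/n\to2$ in probability, and $v=|1/2-1/\tau|=|\epsilon|/2\tau$.

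***D. Desorption case, $\lambda>0$:*** The lower bound in Eq. (3) follows from Section C and the inequality

$$\rho\ \ge\ \frac1{1+\langle u\rangle}. \tag{9}$$

To prove it we adapt the ladder-height argument for random walks [13]. We have $u=\sup_nY_n$, where $Y_n=M_n-\epsilon n$ tends to $-\infty$ by (F1). Call $n$ a record if $Y_n$ exceeds all earlier values, counting $n=0$, and let $r_n$ be the probability of a record at $n$.

If $n$ is the last record, then $u$ vanishes at the endpoint of the path realizing $M_n$, since otherwise this path could be extended to a new record. The value of $u$ at that endpoint is independent of the rows before $n$. Thus $1\le\rho\sum_{n\ge0}r_n$.

Given the rows before $n$, a record occurs at $n+1$ exactly when some weights in row $n$ exceed certain positive thresholds. The record is then raised by the largest excess. Each excess is exponential with mean one, so $\langle u\rangle\ge\sum_{n\ge1}r_n$. This proves Eq. (9).

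For the upper bound we build one path in stages. Stage $j=0,1,\dots$ runs optimally from the current endpoint to a free endpoint in row $8^j$. Write the total weight after this stage as $2^jU_j$. Then

$$U_j=\tfrac12U_{j-1}+\chi_j ,\qquad U_{-1}=0,$$

with independent $\chi_j$. For $j\ge1$, $\chi_j$ is distributed as $2^{-j}M_{7\cdot8^{j-1}}$. The event $u=0$ requires $U_j\le\epsilon4^j\le1$ for all $j\le J=\lfloor\log_4(1/\epsilon)\rfloor$.

By (F1) the $\chi_j$ have uniform exponential tails. For a suitable constant $C_2$ we therefore have $\sum_{j\le J}|U_j|\le2\sum_{j\le J}|\chi_j|\le C_2J$, except with probability $Ce^{-cJ}$. In that case at least $J/2$ stages begin with $|U_{j-1}|\le2C_2$. By (F2), each such stage beyond a fixed $j_0$ ends with $U_j>1$ with conditional probability at least $c$. Hence

$$\rho\le Ce^{-cJ}+(1-c)^{J/2-j_0-1}\le C\epsilon^\delta ,$$

which completes the proof of Eq. (3).

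***E. Adsorption case, $\lambda<0$:*** For $z=(i,n)$ put $k(z)=\min u(i\pm1,n+1)$. Equation (5) becomes

$$u(z)=k(z)+\tau-\omega(z)+\kappa(z),\qquad \kappa(z)=[\omega(z)-\tau-k(z)]_+ , \tag{10}$$

where $\kappa$ is the push exerted by the wall. Given the values of $u$ in its row, $\kappa(z)$ is exponential with mean one if $u(z)=0$, and vanishes otherwise. In particular $\langle\kappa\rangle=\rho$.

*Lower bound.* Along any path $k(z_l)\le u(z_{l+1})$. Summing Eq. (10) gives

$$\sum_{l<T}\kappa(z_l)\ \ge\ S_T+\epsilon T-u(z_T). \tag{11}$$

Apply this to the optimal path from the origin to $(0,T)$, with $T$ the smallest even integer such that $\epsilon T\ge KT^{1/3}$. For large $K$, (b) and Section C show that $\Delta_T\le KT^{1/3}/4$ and $u(0,T)\le\epsilon T/4$ with probability at least $3/4$. By (c), with probability at least $1/2$ the path in addition stays within $|i|\le BT^{2/3}$. The total push in this box of at most $CT^{5/3}$ points is then at least $\epsilon T/2$. Averaging gives $CT^{5/3}\rho\ge\epsilon T/4$, that is, $\rho\ge c\,\epsilon^2$.

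The upper bound takes three steps. We first bound a weighted density of contacts, in which a contact counts more when the interface rises around it. We then show that the interface has bumps on many length scales, and that each bump multiplies the weight by a fixed factor.

*Step 1: a weighted contact density.* For $0<\mu<1$ let $\xi_l$ be a random walk with $\xi_0=0$ and step density $\frac14(1-\mu^2)e^{-|s|/2-\mu s/2}$. For a barrier $f\ge0$ define

$$Q(f)=P(\xi_l\le f_l\ \text{for all }l\ge1).$$

The process $e^{\mu\xi_l}$ is a martingale, and upward overshoots are exponential with rate $(1+\mu)/2$. Optional stopping gives, for a constant barrier $s$,

$$Q(s)=1-\frac{1-\mu}{1+\mu}\,e^{-\mu s}. \tag{12}$$

Let $k_l$, $l\in\mathbb Z$, be the steady-state values of $k$ at consecutive points of a row, and write $k^\pm_l=k_{\pm l}$. We claim that

$$\Big\langle \mathbf 1_{\{k_0=0\}}\,\frac{Q(k^+)\,Q(k^-)}{Q(0)^2}\Big\rangle\le\frac{\Lambda-1}{\mu},\qquad \Lambda=e^{-\mu\tau}\,\frac{1+\mu}{1-\mu}. \tag{13}$$

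Here $\ln\Lambda=\mu\epsilon+2\mu^3/3+\dots$ is positive.

To prove Eq. (13), grow an auxiliary profile $G$ in the cone $|i|\le n$ from the same weights. Set $G(0,0)=0$, and in the interior let $G(i,n)=\omega(i,n)+\max G(i\pm1,n-1)$. Along each edge of the cone let $G$ increase by $2\omega(\pm n,n)/(1+\mu)$, which is at least $\omega(\pm n,n)$.

For $\mu=0$ this is stationary last-passage percolation. By the Burke property (Lemma 4.2 of Ref. [14]), the $n$ increments of $G$ along row $n$ are then independent, with density $\frac14e^{-|s|/2}$. For $\mu>0$ the law of $G$ up to row $n$ has density

$$(1+\mu)^{2n}\exp\{-\tfrac\mu2[G(n,n)+G(-n,n)]\}$$

relative to the case $\mu=0$. Multiply this by $e^{\mu G(z)}$, with $z$ in row $n$. The result is $(1+\mu)^{2n}$ times a factor $e^{-\mu s/2}$ for each increment $s$ of the row, read away from $z$. Each such factor has mean $(1-\mu^2)^{-1}$. For any bounded function $\phi$ of the row we thus obtain

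$$\big\langle e^{\mu[G(z)-\tau n]}\,\phi\big(G-G(z)\big)\big\rangle=\Lambda^n\langle\phi(\xi)\rangle , \tag{14}$$

where on the right two independent copies of $\xi$ run outward from $z$. This is a version of an identity of Rains and of Emrah, Janjigian, and Seppäläinen [15].

Now couple $G$ to the steady state through

$$F_n=\max_{|i|\le n}\,[G(i,n)-\tau n-k(i,n)],\qquad \Psi_n=\langle e^{\mu F_n}\rangle .$$

In row $n$ the profiles $G$ and $k$ are independent, because they use rows $\le n$ and rows $>n$, respectively. The maximizer $z^*$ is almost surely unique. Let $z'$ be a neighbor of $z^*$ in row $n+1$ with $u(z')=k(z^*)$, the left one in case of a tie. From $G(z')\ge G(z^*)+\omega(z')$ and Eq. (10) we get $F_{n+1}\ge F_n+\kappa(z')$.

Both $F_n$ and $z'$ are determined by $G$ in row $n$ and $u$ in row $n+1$. Using $e^{\mu\kappa}\ge1+\mu\kappa$ and the conditional mean of $\kappa$, we find

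$$\Psi_{n+1}-\Psi_n\ \ge\ \mu\big\langle e^{\mu F_n}\mathbf 1_{\{k(z^*)=0\}}\big\rangle\ \ge\ \mu(n+1)\Lambda^nI , \tag{15}$$

where $I=\langle\mathbf 1_{\{k_0=0\}}Q(k^+)Q(k^-)\rangle$. For the second inequality, note that a point $z$ with $k(z)=0$ is the maximizer exactly when $G-G(z)\le k$ along the row. We sum over the $n+1$ points $z$, apply Eq. (14), and extend the constraint to the infinite row.

On the other hand, $k\ge0$ implies $F_n\le\max_iG(i,n)-\tau n$. Summing over the position of this maximum and using Eq. (14) gives

$$\Psi_n\le\Lambda^n\sum_{j=0}^nq_jq_{n-j}=n\Lambda^n\,[Q(0)^2+o(1)],$$

where $q_j=P(\xi_1,\dots,\xi_j\le0)$ decreases to $Q(0)$. By Eq. (15), however, $\Psi_n\ge\mu I\,n\Lambda^n[1+o(1)]/(\Lambda-1)$. Letting $n\to\infty$ proves Eq. (13).

Since $Q(k^\pm)\ge Q(0)$, the limit $\mu\to0$ already gives $\rho\le P(k_0=0)\le\epsilon$. To gain a further power of $\epsilon$ we choose $\mu=\epsilon^{1/2}$, so that the right side of Eq. (13) is at most $C\epsilon$.

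*Step 2: bumps.* There are constants $b,\beta>0$ with the following property. For all large $L\le1/\epsilon$ there is an event of probability at least $\beta$, depending only on the weights in the strip $|i|<L$, on which

$$u(i,0)\ge b\sqrt L\qquad\text{for all }|i|\le bL . \tag{16}$$

To see this, define $\beta>0$ by $\lim_nP(M_n\ge-3n^{1/3})=1-4\beta$, using (F2). Put $a=2\lfloor\eta n\rfloor$ and $R=\lceil B(2n)^{2/3}\rceil$, with $\eta$ small and $B$ large. Consider the paths that start in row $0$ at $|i|\le a^{2/3}$ and are stopped on first reaching row $n$ or $|i|=R$. Let $E$ be the event that one of them has final weight above $-2n^{1/3}$.

On $E$, take the leftmost starting point of such a path and join the point $(0,-a)$ to it optimally. This uses independent rows. By (F1) it loses at most $n^{1/3}$ with probability at least $1-\beta$, provided $\eta$ is small. The joined path has weight above $-3n^{1/3}$, and it either has $n+a$ steps or reaches $|i|=R$ within $2n$ steps. By (c) the latter possibility has probability at most $\beta$ for large $B$. Hence

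$$(1-\beta)P(E)\le1-3\beta+o(1),$$

so that $P(E)\le1-\beta$ for large $n$.

If $E$ fails, Eq. (7) gives $u\ge2n^{1/3}-\epsilon n$ at all the starting points. Choose the largest $n$ with $R<L$. Then $cL\le n^{2/3}\le L\le1/\epsilon$, so $u\ge n^{1/3}$, and Eq. (16) follows.

Now fix a large integer $N$. For $L=2^j$, divide the range $NL\le l<2NL$ of the row into $N$ segments of $L$ points. We use all $j\ge j_0$ with $NL\le1/\epsilon$, where $j_0$ is a large constant. Their number $J$ satisfies $c/\epsilon\le2^J\le C/\epsilon$.

By Eq. (16), with a smaller $b$, each segment has an event of probability at least $\beta$ which forces $k_l\ge b\sqrt L$ on its central $\lfloor bL\rfloor$ points. We call this a bump. The events belong to disjoint strips and are therefore independent. Choose $N$ with $(1-\beta)^{N/2}\le1/8$. Then

$$P(\text{fewer than }J/2\text{ ranges contain a bump})\le2^J(1-\beta)^{NJ/2}\le4^{-J}\le C\epsilon^2 . \tag{17}$$

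This error is small enough that we need not condition on the rare event $k_0=0$.

*Step 3: the gain from the bumps.* Let $f$ equal $b\sqrt L$ on a single bump and vanish elsewhere. We claim that

$$Q(f)\ge(1+c)\,Q(0), \tag{18}$$

with $c$ independent of $L$ and $\epsilon$.

Put $r=NL$ and consider first the symmetric walk, $\mu=0$. With probability at least $cr^{-1/2}$ it stays negative for $r/2$ steps and ends in $[-2\sqrt r,-\sqrt r]$. This follows from the Sparre Andersen law [13] and the convergence of the conditioned walk to the Brownian meander [16]. By Donsker's theorem it then has probability at least $c$ to stay below $f$ up to step $3r$, to be positive somewhere on the bump, and to end below $-\sqrt r$. The constant is uniform because the rescaled bump has only $N$ possible positions.

Restoring the drift multiplies the density of these trajectories by $(1-\mu^2)^{3r}e^{-\mu\xi_{3r}/2}$, which is at least $c$ since $\mu^2r\le1$. By Eq. (12), the walk afterwards stays negative forever with probability at least $\mu\sqrt r/2$. All these trajectories count toward $Q(f)$ but not toward $Q(0)$. Thus $Q(f)-Q(0)\ge c\mu$, while $Q(0)\le2\mu$, and Eq. (18) follows.

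It remains to combine different bumps. The step density is log-concave, so the joint density $p$ of any finite piece of the walk obeys $p(\xi\vee\xi')\,p(\xi\wedge\xi')\ge p(\xi)\,p(\xi')$. Here $\vee$ and $\wedge$ denote the pointwise maximum and minimum. The four-functions theorem [17] states that $p_1(\xi)p_2(\xi')\le p_3(\xi\vee\xi')p_4(\xi\wedge\xi')$, for nonnegative functions, implies $\int p_1\int p_2\le\int p_3\int p_4$. Applying it to $p$ restricted below the barriers, and letting the length of the walk grow, gives

$$Q(f\vee f')\,Q(f\wedge f')\ge Q(f)\,Q(f').$$

Barriers with disjoint supports have $f\wedge f'=0$, so the gains in Eq. (18) multiply. Outside the event in Eq. (17) we therefore have $Q(k^+)\ge(1+c)^{J/2}Q(0)$. Inserting this into Eq. (13) yields

$$\big[P(k_0=0)-C\epsilon^2\big]\,(1+c)^{J/2}\le C\epsilon .$$

Since $\rho\le P(k_0=0)$ and $2^J\ge c/\epsilon$, we obtain $\rho\le C\epsilon^{1+\delta}$ for some $\delta>0$. This proves Eq. (4) and completes the proof of the theorem.

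***F. Relaxation at criticality:*** Simulations usually measure the decay $\rho_0(t)\sim t^{-\theta}$ at $\epsilon=0$. Let $\rho(n)$ be the probability that $u=0$ after $n$ iterations. It is nonincreasing in $n$, and it determines $\rho_0(t)$ up to constant factors and a bounded shift of $n$, as in Eq. (6). We show that

$$cn^{-4/3}\le\rho(n)\le Cn^{-2(1+\delta)/3}\quad\text{(A)},$$

$$\rho(n)\le Cn^{-2\delta/3},\qquad\sum_{m\le n}\rho(m)\ge cn^{2/3}\quad\text{(D)}.$$

In terms of the exponent, $2/3<\theta\le4/3$ in A and $0<\theta\le1/3$ in D.

In D, the upper bound follows from the staged path of Section D with $J=\lfloor\log_8n\rfloor$. The record argument with horizon $n'$ gives $1\le\sum_{m\le n'}r_m\,\rho(n'-m)$. Summing over $n'\le n$ and using $\sum_{m\le n}r_m\le1+\langle M_n^*\rangle\le Cn^{1/3}$ gives the lower bound.

In A, take $\epsilon=Kn^{-2/3}$, with $K$ so large that the steady state at this $\epsilon$ has $P(u\le\epsilon n)\ge1/2$. With probability $\rho(n)$ some path has $S_m\ge0$ for all $m\le n$. With conditional probability at least $1/2$, it extends to a path with $S_m+\epsilon m\ge0$ for all $m$. Thus $\rho(n)\le2\rho\le C\epsilon^{1+\delta}$.

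For the lower bound in A, use Eq. (11) with $\epsilon=0$ and even $T$, starting the recursion in row $2T$. Then $u(0,T)$ is at most an independent copy of $\Delta_T$. By (F2), (b), and (c), with probability at least $c$ the right side of Eq. (11) exceeds $T^{1/3}$ and the optimal path stays in a box of $CT^{5/3}$ points. Each of these points has $\langle\kappa\rangle\le\rho(T)$, so $\rho(T)\ge cT^{-4/3}$.

***G. General considerations:*** Table I compares our results with earlier values.

| | $\lambda<0$ | $\lambda=0$ | $\lambda>0$ |
|---|---|---|---|
| $\gamma$, proved here | $1/2$ | | $1/2$ |
| $\gamma$, Ref. [2] | $0.41(3)$ | $1/3$ | $0.37(3)$ |
| $x_0$, proved here | $1<x_0\le2$ | | $0<x_0\le1/2$ |
| $x_0$, Ref. [2] | $1.51(6)$ | $1$ | $1.02(5)$ |
| $\theta$, proved here | $2/3<\theta\le4/3$ | | $0<\theta\le1/3$ |
| $\theta$, Ref. [8] | $1.184(10)$ | $3/4$ | $0.228(5)$ |

TABLE I. Critical exponents. Entries with error bars are published numerical estimates. Those of Ref. [2] refer to the model of that paper at desorption rates $0.05$ and $2$.

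Reference [2] proposed that $\rho_0$ scales as the inverse correlation length, which gives $x_0=1$, and found numerical support for this on the side $\lambda>0$. Equations (3) and (4) exclude $x_0=1$ for both signs in the single-step model. They also establish the distinction between two kinds of wall found numerically in Ref. [5].

The proofs show where this distinction comes from. For $\lambda>0$ a contact requires *every* path in Eq. (7) to stay below a line, and Eq. (9) ties this event to the film thickness. For $\lambda<0$ a contact requires *some* path to stay above a line, and Eq. (13) ties it to the much smaller drift $\epsilon$.

Several questions remain open. We have not computed $x_0$, proved that $\rho_0$ follows a pure power law, or obtained a numerical value for $\delta$. The path representation also requires the random flips to go in one direction. Our results therefore carry over to models with competing random adsorption and desorption, including that of Ref. [2], only through the usual assumption of universality. Under that assumption, the estimates $\gamma\approx0.4$, and $x_0\approx1$ for $\lambda>0$, are crossover values.

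---

[1] S. Dietrich, in *Phase Transitions and Critical Phenomena*, Vol. 12, edited by C. Domb and J. L. Lebowitz (Academic, London, 1988).

[2] H. Hinrichsen, R. Livi, D. Mukamel, and A. Politi, Phys. Rev. Lett. **79**, 2710 (1997).

[3] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[4] Y. Tu, G. Grinstein, and M. A. Muñoz, Phys. Rev. Lett. **78**, 274 (1997).

[5] M. A. Muñoz and T. Hwa, Europhys. Lett. **41**, 147 (1998).

[6] For a review, see A. C. Barato, J. Stat. Phys. **138**, 728 (2010), arXiv:0908.3068.

[7] F. Ginelli *et al.*, Phys. Rev. E **68**, 065102(R) (2003).

[8] T. Kissinger, A. Kotowicz, O. Kurz, F. Ginelli, and H. Hinrichsen, J. Stat. Mech. P06002 (2005), arXiv:cond-mat/0503582.

[9] M. Droz and A. Lipowski, Phys. Rev. E **67**, 056204 (2003).

[10] K. Johansson, Commun. Math. Phys. **209**, 437 (2000).

[11] J. Baik and E. M. Rains, Duke Math. J. **109**, 205 (2001). For an explicit statement see R. Basu, S. Ganguly, M. Hegde, and M. Krishnapur, arXiv:1909.01333, Proposition 1.3. It is given there for odd $n$; (F1) and (F2) extend to even $n$ because $M_n+2n$ increases with $n$.

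[12] M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010), Theorem 2.

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, New York, 1971), Chap. XII.

[14] M. Balázs, E. Cator, and T. Seppäläinen, Electron. J. Probab. **11**, 1094 (2006).

[15] E. M. Rains, arXiv:math/0004082; E. Emrah, C. Janjigian, and T. Seppäläinen, arXiv:2004.04285.

[16] D. L. Iglehart, Ann. Probab. **2**, 608 (1974).

[17] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).
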